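# A short proof of the Akhtiamov–Dogon theorem on uniform Hilbert–Schmidt stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akhtiamov and Dogon proved that a finitely generated residually finite group is uniformly Hilbert–Schmidt stable if and only if it is virtually abelian. We give a short, self-contained proof that uses neither the De Chiffre–Ozawa–Thom stability theorem nor Jordan's theorem. The approximating representation is built directly in the right dimension. The proof does not need finite generation, and it improves the stability constant.

## 1. Introduction

Groups are discrete and representations are unitary. Throughout, $\|X\|=(\operatorname{Tr}X^*X)^{1/2}$ is the **unnormalized** Hilbert–Schmidt norm. Multiplying $X$ by a unitary preserves this norm, and multiplying by a contraction does not increase it.

For a map $\varphi:\Gamma\to U(n)$, put
$$
\operatorname{def}(\varphi)=\sup_{g,h}\|\varphi(gh)-\varphi(g)\varphi(h)\|,
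\qquad
\operatorname{dist}(\varphi)=\inf_\rho\,\sup_g\|\varphi(g)-\rho(g)\|,
$$
where $\rho$ ranges over the homomorphisms $\Gamma\to U(n)$. The group $\Gamma$ is *uniformly HS-stable* if for every $\delta>0$ there is $\varepsilon>0$ such that, for all $n$ and all $\varphi:\Gamma\to U(n)$,
$$
\operatorname{def}(\varphi)\le\varepsilon\sqrt n\quad\Longrightarrow\quad \operatorname{dist}(\varphi)\le\delta\sqrt n .
$$
Let $d(\Gamma)$ be the supremum of the dimensions of the finite-dimensional irreducible representations of $\Gamma$.

**Theorem.**

1. *A residually finite group is uniformly HS-stable if and only if it is virtually abelian.*
2. *An amenable group $\Gamma$ is uniformly HS-stable if and only if $d=d(\Gamma)$ is finite. In that case one can take $\delta=(1+2\sqrt d)\,\varepsilon$.*

### Previous work

Akhtiamov and Dogon [1] proved part 1 for finitely generated groups; this is their main theorem. They proved part 2 for countable groups, with
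$$
\delta=161\varepsilon+100\Big((\sqrt2+1)\sqrt{1+2500\varepsilon^2}+\sqrt{d-1}\Big)\varepsilon .
$$
Theirs is the only proof I know of. It rests on two substantial theorems.

The first is the flexible stability theorem, due to Gowers and Hatami [3] for finite groups and to De Chiffre, Ozawa and Thom [2] for amenable groups. De la Salle [6] gives a streamlined account for finite groups. This theorem produces a representation of slightly too large a dimension. A second rounding argument in [1] then repairs the dimension, treating small and large $n$ separately.

The second is Jordan's theorem on finite linear groups. It is combined with finite generation to pass from $d(\Gamma)<\infty$ to an abelian subgroup of finite index.

### What is new, and what is borrowed

The main simplification is in Section 2, where **one rounding replaces both flexible stability and the repair of the dimension**. We start from the dilation and the averaged projection $T$ of [2], in the concrete form used in [6]. Those papers cut the spectrum of $T$ at $1/2$ and must then control the rank of the resulting projection. We instead take irreducible blocks from the top of the spectrum until the next one no longer fits in dimension $n$. The single inequality $\lambda_{n+1}(T)\le\operatorname{def}(\varphi)^2$ controls the loss, for all $n$ at once. A related selection by total rank, followed by a polar decomposition, appears in de la Salle's work on positive operator valued measures [7].

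The resulting constant $1+2\sqrt d$ is, to my knowledge, new. For abelian groups it is $3$, compared with more than $400$ in [1].

Section 3 uses the known idea of removing one dimension from an irreducible representation [1, 2, 3]. Doing this with a complex reflection keeps the matrices unitary and leaves almost nothing to estimate.

Section 4 replaces Jordan's theorem by a short induction. Its conclusion goes back to Isaacs and Passman [5]. The argument is adapted from finite character theory, in particular from Gallagher's tensor product theorem; see [4, Corollary 6.17 and Chapter 12].

No result from these references is assumed. Beyond linear algebra and elementary representation theory, we use only invariant means, Haar measure on a compact matrix group, and the spectral theorem for compact operators.

## 2. Bounded dimensions give stability

**Proposition 1.** *Let $\Gamma$ be amenable with $d=d(\Gamma)<\infty$. Then every map $\varphi:\Gamma\to U(n)$ satisfies*
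$$
\operatorname{dist}(\varphi)\le(1+2\sqrt d)\operatorname{def}(\varphi).
$$

*Proof.* Put $\eta=\operatorname{def}(\varphi)$, and let $\mathbb E$ be a right-invariant mean on $\Gamma$.

**Step 1: average.** Give the bounded functions $\Gamma\to\mathbb C^n$ the form $\langle f,f'\rangle=\mathbb E_x\langle f(x),f'(x)\rangle$. Dividing out null vectors and completing yields a Hilbert space $H$. The formulas
$$
(\pi(g)f)(x)=f(xg),\qquad (V\xi)(x)=\varphi(x)\xi
$$
define a representation $\pi$ on $H$ and an isometry $V:\mathbb C^n\to H$. For every $g$,
$$
\|\pi(g)V-V\varphi(g)\|^2=\mathbb E_x\|\varphi(xg)-\varphi(x)\varphi(g)\|^2\le\eta^2. \tag{1}
$$
Let $P=VV^*$, a projection of rank $n$. Since $(1-P)V=0$, inequality (1) gives
$$
\|P\pi(g)P\|^2=n-\|(1-P)\pi(g)V\|^2\ge n-\eta^2. \tag{2}
$$

Define $T=\mathbb E_g\,\pi(g)^*P\pi(g)$ by taking the mean of each matrix coefficient. This operator is positive, and it commutes with $\pi$ by right invariance. For every finite-rank projection $Q$,
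$$
\operatorname{Tr}(QT)=\mathbb E_g\|P\pi(g)Q\|^2. \tag{3}
$$
The right side is at most $\|P\|^2=n$. Hence $\operatorname{Tr}T\le n$, and so $T$ is compact.

**Step 2: take the top of the spectrum.** Let $\lambda_1\ge\lambda_2\ge\cdots$ be the nonzero eigenvalues of $T$, with multiplicity and with orthonormal eigenvectors $e_i$. If the list of eigenvalues is finite, continue it with zeros. By (2) and (3),
$$
n-\eta^2\le\operatorname{Tr}(PT)=\sum_i\lambda_i\langle Pe_i,e_i\rangle\le\lambda_1+\dots+\lambda_n. \tag{4}
$$
The last inequality holds because the weights $\langle Pe_i,e_i\rangle$ lie in $[0,1]$ and have sum at most $n$. Since $\operatorname{Tr}T\le n$, it follows that
$$
\lambda_{n+1}\le\eta^2. \tag{5}
$$

The eigenspace of each nonzero eigenvalue is finite-dimensional and $\pi$-invariant. It is therefore an orthogonal sum of irreducible blocks, each of dimension at most $d$. Take these blocks in order of nonincreasing eigenvalue. Stop when the next block would bring the total dimension above $n$, or when none is left. Let $Q$ be the projection onto the sum of the chosen blocks, and let $m\le n$ be its rank. Then
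$$
\lambda_{m+1}+\dots+\lambda_n\le(d-1)\lambda_{n+1}. \tag{6}
$$
Indeed, if no block is left, both sides vanish. Otherwise the next block covers the positions $m+1,\dots,n+1$, so these eigenvalues are equal and $n-m\le d-1$.

Since $Q$ commutes with $\pi$, formula (3) gives $\operatorname{Tr}(QT)=\|PQ\|^2=\|QV\|^2$. Thus, by (4), (5) and (6),
$$
\|QV\|^2=\lambda_1+\dots+\lambda_m\ge n-d\eta^2. \tag{7}
$$

**Step 3: return to $\mathbb C^n$.** Let $\sigma$ be the representation on the $n$-dimensional space $L=QH\oplus\mathbb C^{n-m}$ that is $\pi$ on the first summand and trivial on the second. Define a contraction $A:\mathbb C^n\to L$ by $A\xi=(QV\xi,0)$. By (1),
$$
\|\sigma(g)A-A\varphi(g)\|=\|Q(\pi(g)V-V\varphi(g))\|\le\eta .
$$
Write $A=U|A|$ with $U:\mathbb C^n\to L$ unitary. The eigenvalues $s_1,\dots,s_n$ of $|A|$ lie in $[0,1]$, so (7) gives
$$
\|U-A\|^2=\sum_i(1-s_i)^2\le\sum_i(1-s_i^2)=n-\|QV\|^2\le d\eta^2 .
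$$
The representation $\rho(g)=U^*\sigma(g)U$ on $\mathbb C^n$ therefore satisfies
$$
\|\rho(g)-\varphi(g)\|=\|\sigma(g)U-U\varphi(g)\|\le\eta+2\|U-A\|\le(1+2\sqrt d)\,\eta
$$
for every $g$. ∎

## 3. Unbounded dimensions give instability

**Proposition 2.** *If a group $\Gamma$ has an irreducible representation $\pi:\Gamma\to U(n+1)$ with $n\ge1$, then there is a map $\varphi:\Gamma\to U(n)$ with*
$$
\operatorname{def}(\varphi)\le6,\qquad \operatorname{dist}(\varphi)\ge\sqrt{2n+2}-2 .
$$

*Proof.* We first show that every $u\in U(n+1)$ is within distance $2$ of a unitary fixing the last basis vector $e$. We may assume that $w=ue-e\ne0$. The unit vectors $ue$ and $e$ have the same component in $w^\perp$, so their components in $\mathbb Cw$ have the same length. Hence $rue=e$ for some unitary $r$ that is the identity on $w^\perp$ and a scalar on $\mathbb Cw$. Then $\|ru-u\|=\|r-1\|\le2$.

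We can therefore choose $\varphi(g)\in U(n)$ with
$$
\|\pi(g)-(\varphi(g)\oplus1)\|\le2\qquad(g\in\Gamma). \tag{8}
$$
Applying (8) to $g$, $h$ and $gh$ gives $\operatorname{def}(\varphi)\le6$.

Let $\rho:\Gamma\to U(n)$ be any representation, and put $\sigma=\rho\oplus1$. Let $G$ be the closure of $\{(\pi(g),\sigma(g)):g\in\Gamma\}$ in $U(n+1)^2$, with its Haar probability measure. The matrix $X=\int_G uv^*\,d(u,v)$ satisfies $\pi(g)X=X\sigma(g)$. If $X$ were nonzero, it would be onto because $\pi$ is irreducible, and hence invertible. This is impossible because $\sigma$ is reducible. So $X=0$, and
$$
\sup_g\|\pi(g)-\sigma(g)\|^2\ge\int_G\|u-v\|^2\,d(u,v)=2n+2-2\operatorname{Re}\operatorname{Tr}X=2n+2 .
$$
Together with (8), this gives $\sup_g\|\varphi(g)-\rho(g)\|\ge\sqrt{2n+2}-2$. ∎

## 4. Bounded dimensions and abelian subgroups

**Proposition 3.**

(a) *If $\Gamma$ has an abelian subgroup of finite index $k$, then $d(\Gamma)\le k$.*

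(b) *If $\Gamma$ is residually finite and $d(\Gamma)<\infty$, then $\Gamma$ is virtually abelian.*

*Proof.* (a) In a finite-dimensional irreducible representation of $\Gamma$, the abelian subgroup has a common eigenvector. Its translates by $k$ left coset representatives span a nonzero invariant subspace, which must be the whole space.

(b) We use strong induction on $d(\Gamma)$. There is nothing to prove if $\Gamma$ is abelian. Otherwise some commutator survives in a finite quotient. That quotient is nonabelian, so $\Gamma$ has an irreducible representation $\alpha$ with finite image and $\dim\alpha\ge2$. Its kernel $K$ is residually finite and has finite index. It thus suffices to show that $d(K)<d(\Gamma)$.

Let $\sigma$ be a finite-dimensional irreducible representation of $K$. The induced representation $\operatorname{Ind}_K^\Gamma\sigma$ is finite-dimensional, and its restriction to $K$ contains $\sigma$. So it has an irreducible summand $\tau$ whose restriction to $K$ contains $\sigma$. In particular,
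$$
\dim\sigma\le\dim\tau\le d(\Gamma).
$$

Suppose that $\dim\sigma=d(\Gamma)$. Then $\tau|_K\cong\sigma$ is irreducible. An operator commuting with $\alpha\otimes\tau$ commutes with $1\otimes\tau(K)$, so by Schur's lemma it has the form $B\otimes1$. Then $B$ commutes with $\alpha$, so $B$ is scalar. Hence $\alpha\otimes\tau$ is an irreducible representation of $\Gamma$ of dimension at least $2d(\Gamma)$, a contradiction. Therefore $d(K)\le d(\Gamma)-1$. ∎

## 5. Proof of the Theorem

If $d(\Gamma)=\infty$, Proposition 2 applies for arbitrarily large $n$. Since
$$
\frac{6}{\sqrt n}\to0\qquad\text{and}\qquad\frac{\sqrt{2n+2}-2}{\sqrt n}\to\sqrt2,
$$
the group $\Gamma$ is not uniformly HS-stable. So every uniformly HS-stable group has $d(\Gamma)<\infty$. Together with Proposition 1, this proves part 2.

For part 1, a uniformly HS-stable residually finite group has $d(\Gamma)<\infty$, so it is virtually abelian by Proposition 3(b). Conversely, let $\Gamma$ be virtually abelian. It is amenable: an abelian subgroup of finite index has an invariant mean by the Markov–Kakutani theorem, and one averages over its cosets. Also $d(\Gamma)<\infty$ by Proposition 3(a). Hence $\Gamma$ is uniformly HS-stable by Proposition 1. ∎

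**Remarks.**

1. By Propositions 1 and 3(a), the choice $\delta=(1+2\sqrt k)\,\varepsilon$ works simultaneously for all groups with an abelian subgroup of index at most $k$. Likewise, the bound in part 2 depends only on $d$. This recovers the statements of [1] about uniformity over classes of groups.
2. The order $\sqrt d$ is optimal. Let $\Gamma$ be any group with $2\le d=d(\Gamma)<\infty$, and suppose that $\operatorname{dist}(\varphi)\le C\operatorname{def}(\varphi)$ for all $\varphi$. Proposition 2 with $n+1=d$ gives $C\ge(\sqrt{2d}-2)/6$.
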